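# Cubic vertices and removable edges in bricks: proofs of the Norine–Thomas and Lucchesi–Murty conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A brick is a 3-connected graph in which deleting any two vertices leaves a graph with a perfect matching. We prove that every cycle of an edge-minimal brick contains a vertex of degree three. Consequently more than 2/5 of its vertices have degree three, which proves a 2006 conjecture of Norine and Thomas. The constant 2/5 cannot be raised above 1/2. We also prove the conjecture of Lucchesi and Murty that the number of removable edges of a large brick is at least linear in its order.

## 1. Introduction

Throughout, n and m denote the numbers of vertices and edges of a graph G = (V,E). Bricks are simple, but auxiliary graphs may have parallel edges. A vertex is *cubic* if it has degree three.

A connected graph with at least one edge is *matching covered* if every edge lies in a perfect matching. A graph is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. A *brick* is a 3-connected bicritical graph. Bricks and their bipartite counterparts, braces, are the building blocks of matching covered graphs [7, 12]. Inductive arguments about bricks depend on knowing which edges can be deleted, and two conjectures address this.

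**Deleting an edge and keeping a brick.** An edge e of a brick G is *critical* if G−e is not a brick. A brick is *minimal* if all its edges are critical.

**Conjecture A** (Norine and Thomas [17]). There is α > 0 such that every minimal brick has at least αn cubic vertices.

Carvalho, Lucchesi and Murty [3] found one cubic vertex, Norine and Thomas [17] found three, and Lin, Zhang and Lu [10] found four. Four was the best general bound. Bruhn and Stein [1] found n/9 vertices of degree at most four. The conjecture was known for average degree at least 4.6 (Feng [8]), for solid bricks (He and Lu [9]), and for claw-free bricks (see Chen and Ma [5] for the sharp bound and a recent account).

Lovász conjectured that every minimal brick has two adjacent cubic vertices. Chen, Feng and Lu [4] proved this for average degree at least 4.5.

**Deleting an edge and staying matching covered.** An edge e is *removable* if G−e is matching covered. A pair {e,f} is a *removable doubleton* if G−e−f is matching covered but neither edge is removable. Removable edges and doubletons are the *removable classes*. Lu and Xue [14] studied *wheel-like* bricks, in which one vertex, the *hub*, meets every removable class. They also recall the main quantitative question about removable edges.

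**Conjecture B** (Lucchesi and Murty [15]). There is c > 0 such that every sufficiently large brick has at least cn removable edges.

The best general bounds were in terms of the maximum degree Δ. Every brick has at least Δ removable classes, and at least Δ−2 removable edges unless it is K₄ or the triangular prism (Carvalho, Lucchesi and Murty; see [2, 15]). Linear bounds were known for special classes, including cubic [13], claw-free [19] and near-bipartite bricks [20].

We prove both conjectures. The first follows from a structure theorem valid in every brick.

**Theorem 1.** *In a brick, every cycle consisting of critical edges contains a cubic vertex.*

This is the analogue for bricks of Mader's theorem on k-connected graphs [16] and of Lou's theorem on minimal braces [11].

**Theorem 2.**

(a) *In a minimal brick the noncubic vertices induce a forest, and at least (2n+2)/5 vertices are cubic.*

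(b) *A minimal brick has at least m−2n+3 edges with both ends cubic. In particular, Lovász's conjecture holds whenever the average degree is at least 4.*

(c) *For every even n ≥ 10 there is a minimal brick with exactly n/2+1 cubic vertices.*

**Theorem 3.** *Every brick has at least max{n/2000, m−3n/2+3} removable classes. Every brick with n ≥ 8 has at least n/2000 removable edges.*

We have not optimized the constant 2000. Sections 2 and 3 prove Theorems 1 and 2. Section 4 proves Theorem 3 and is independent of them.

## 2. Cycles of critical edges

In this section G is a brick. Write o(H) for the number of odd components of H. We identify components with their vertex sets. By Tutte's theorem, a graph of even order is bicritical if and only if

$$o(G-S)\le |S|-2\quad\text{whenever } |S|\ge 2. \tag{1}$$

A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.

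As in Mader's proof [16], we find a quantity that strictly increases along a path of critical edges through noncubic vertices. The new ingredient is an uncrossing argument that treats failures of connectivity and of bicriticality together.

### 2.1 Certificates

Let uv be an edge. A *certificate for (u,v)* is a partition (A,B,S,O) of V, with O possibly empty, such that:

- u ∈ A, v ∈ B, and uv is the only edge between A and B;
- there is no edge between O and A∪B;
- G[O] has exactly |S|−2 components, all factor-critical;
- if |S| ≥ 3, then |A| and |B| are odd.

The *core* of the certificate is S∪O. It has even size, so |A| ≡ |B| (mod 2). Exchanging A and B gives a certificate for (v,u).

Give the vertices the distinct weights 1, 2, 4, …, 2ⁿ⁻¹, so that distinct sets have distinct weights. A certificate for (u,v) is *optimal* if its core has minimum weight among all certificates for (u,v).

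**Lemma 4.** *If e = uv is critical, then (u,v) has an optimal certificate in which G[B] is connected.*

*Proof.* The graph G−e is 2-connected. If it has a separating set S of size two, then e joins the only two components of G−e−S. This gives a certificate with O = ∅.

Otherwise G−e is not bicritical. By (1) and parity, some S with |S| ≥ 2 satisfies o(G−e−S) ≥ |S|. Applying (1) to G shows that e joins two odd components A and B of G−e−S, and that there are exactly |S|−2 other odd components. Keeping A and B fixed, choose such an S maximal.

Suppose another component D is not factor-critical. Then there is a nonempty R ⊆ D with o(D−R) ≥ |R|+o(D). For D even, take a single vertex; for D odd, use Tutte's theorem. Adding R to S contradicts maximality. So we again have a certificate.

Now take an optimal certificate. Every component of G[B] not containing v is a component of G−S, and is even by (1). Move these components to A. ∎

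### 2.2 Uncrossing two certificates

**Lemma 5.** *Let a be a vertex of degree at least four, with distinct neighbours x and y. Let (A₁,B₁,S₁,O₁) and (A₂,B₂,S₂,O₂) be optimal certificates for (a,x) and (a,y). If at least one of G[B₁] and G[B₂] is connected, then*

$$|A_1|+|A_2|>|B_1|+|B_2|.$$

*Proof.* Let Cᵢ = Sᵢ∪Oᵢ, and let 𝒪ᵢ be the set of components of G[Oᵢ]. We have

$$a\in A_1\cap A_2,\qquad x\in B_1\cap(A_2\cup S_2),\qquad y\in B_2\cap(A_1\cup S_1).$$

In particular, none of a, x, y lies in O₁∪O₂.

**Step 1: parts and their values.** Call a member of 𝒪ᵢ *split* if it meets S₃₋ᵢ. The *parts* of certificate i are Aᵢ, Bᵢ and the split members of 𝒪ᵢ. For a part Z of certificate i, put

$$R(Z)=Z\cap S_{3-i},\qquad \mathcal K(Z)=\{K\in\mathcal O_{3-i}:K\subseteq Z\},\qquad g(Z)=|R(Z)|-|\mathcal K(Z)|.$$

Also put

$$R_0=S_1\cap S_2,\qquad \mathcal K_0=\mathcal O_1\cap\mathcal O_2,\qquad c=|R_0|-|\mathcal K_0|.$$

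The sets R₀ and R(Z) are pairwise disjoint, as are the families 𝒦₀ and 𝒦(Z). A member of 𝒦₀ has all its neighbours in R₀. A member of 𝒦(Z) has all its neighbours in R₀∪R(Z).

Given any collection of parts, let R be the union of R₀ and their sets R(Z). Let 𝒦 be the union of 𝒦₀ and their families 𝒦(Z). The *value* of the collection is |R|−|𝒦| = c+Σg(Z).

The members of 𝒦 are odd components of G−R, and a lies neither in them nor in R. Thus (1) and 3-connectivity give two facts.

- **(F1)** If |R| ≥ 2, the value is at least 2. If |R| ≤ 2, then 𝒦 = ∅.
- **(F2)** If the value is at most 2, then every union of components of G−R that avoids a and the members of 𝒦 has even size.

For parts Z₁ and Z₂ of certificates 1 and 2 respectively, write R(Z₁,Z₂), 𝒦(Z₁,Z₂) and κ(Z₁,Z₂) for the set, family and value of the collection {Z₁,Z₂}. Every edge leaving Z₁∩Z₂, other than ax and ay, ends in R(Z₁,Z₂).

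**Step 2: numerical constraints.** A split part Z is factor-critical, so Z−R(Z) has at most |R(Z)|−1 odd components. These include the members of 𝒦(Z). Hence g(Z) ≥ 1, and if g(Z) = 1, all other components of Z−R(Z) are even. Put

$$\alpha_i=g(A_i),\qquad \beta_i=g(B_i),\qquad \varepsilon=\sum_{Z\text{ split}}(g(Z)-1)\ge0.$$

An unsplit member of 𝒪ᵢ either belongs to 𝒦₀ or lies inside a part of the other certificate. Adding the equations |Sᵢ|−|𝒪ᵢ| = 2 therefore gives

$$2c+\alpha_1+\alpha_2+\beta_1+\beta_2+\varepsilon=4. \tag{2}$$

We claim that |R(A₁,A₂)| ≥ 2. If A₁∩A₂ = {a}, this set contains all neighbours of a except x and y, and a has degree at least four. Otherwise R(A₁,A₂)∪{a} separates (A₁∩A₂)−a from x, and the claim follows from 3-connectivity. By (F1) and (2),

$$c+\alpha_1+\alpha_2\ge2,\qquad c+\beta_1+\beta_2+\varepsilon\le2. \tag{3}$$

The collection {A₁,A₂,B₁,B₂} also has value at least 2, so (2) gives c ≤ 2. By (F1), c ≥ 0.

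If 𝒦(Z) ≠ ∅, then (F1) gives g(Z) ≥ 2−c. Consequently, for every part Z,

$$g(Z)\ge0,\qquad\text{and}\qquad g(Z)\ge1\ \text{ if } c\le1 \text{ and } R(Z)\ne\emptyset. \tag{4}$$

**Step 3: a reduction.** It suffices to prove

$$B_1\cap B_2=B_1\cap O_2=O_1\cap B_2=\emptyset. \tag{5}$$

Indeed, (5) gives |B₁| = |B₁∩A₂|+β₁ and |B₂| = |A₁∩B₂|+β₂. Counting the vertex a, we also have

$$|A_1|\ge1+|A_1\cap B_2|+\alpha_1,\qquad |A_2|\ge1+|B_1\cap A_2|+\alpha_2.$$

Since α₁+α₂ ≥ β₁+β₂ by (3), the lemma follows.

Suppose first that

$$c=\varepsilon=0\quad\text{and}\quad\beta_1,\beta_2\le1. \tag{6}$$

Then every part Z other than A₁ and A₂ has g(Z) ≤ 1. Hence 𝒦(Z) = ∅ and |R(Z)| ≤ 1. The intersection of two such parts, one from each certificate, is separated from a by at most two vertices, so it is empty. This proves (5). From now on assume that (6) fails.

**Step 4: the sets A₁∩B₂ and B₁∩A₂.** By (2),

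$$\kappa(A_1,B_2)+\kappa(B_1,A_2)+\varepsilon=4.$$

Suppose κ(B₁,A₂) ≤ 1, so that |R(B₁,A₂)| ≤ 1. If x ∈ A₂, then R(B₁,A₂) separates x from a in the 2-connected graph G−ax, which is impossible. Thus x ∈ R(B₁), and c = α₂ = 0 and β₁ = 1. Since (6) fails, (3) forces ε = 1 and β₂ = 0.

Up to exchanging the certificates, one of the following therefore holds:

- **(i)** κ(A₁,B₂) = κ(B₁,A₂) = 2 and ε = 0;
- **(ii)** κ(A₁,B₂) = 2, c = β₂ = 0 and ε = 1.

In (ii) we have R(B₂) = ∅ by (4).

In both cases K∩B₂ is even for every split K ∈ 𝒪₁. In (i) this holds because g(K) = 1. In (ii) it follows from (F2), since κ(K,B₂) ≤ 2. Also B₁∩B₂ is even, by (3) and (F2).

The rest of B₂ consists of A₁∩B₂, the set R(B₂), and the members of 𝒦(B₂). Hence

$$|A_1\cap B_2|\equiv |B_2|+\beta_2\pmod 2. \tag{7}$$

In case (i), the same holds with the indices exchanged.

Define B′ = A₁∩B₂ and S′ = R(A₁,B₂). Let O′ be the union of the members of 𝒦(A₁,B₂), and let A′ consist of all remaining vertices. If y ∈ A₁, then (A′,B′,S′,O′) satisfies the first three conditions for a certificate for (a,y). Write C′ = S′∪O′.

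**Step 5: using optimality.**

*Case 1: R(B₁) or R(B₂) is empty.* This includes (ii). By the symmetry of (i), we may assume R(B₂) = ∅. Then y ∈ A₁, and (4) gives 𝒦(B₂) = ∅ and β₂ = 0.

Thus S′ ⊆ S₂ and C′ ⊆ C₂. If |S′| ≥ 3, then |B₂| is odd, and so is |B′| by (7). Hence (A′,B′,S′,O′) is a certificate, and optimality gives C′ = C₂.

It follows that C₂∩B₁ = ∅ and that no member of 𝒪₁ is split. Since R(B₂) and 𝒦(B₂) are empty, also C₁∩B₂ = ∅.

If G[B₂] is connected, then B₂ ⊆ A₁, because B₂ contains y and avoids C₁∪{a}. Symmetrically, if G[B₁] is connected, then B₁ ⊆ A₂. In either event (5) holds.

*Case 2: R(B₁) and R(B₂) are both nonempty.* Then (i) holds. If c ≤ 1, then (3) and (4) imply (6). So c = 2, and all αᵢ and βᵢ are zero by (2) and (4).

Each Sᵢ properly contains R₀, so |Sᵢ| ≥ 3 and |Bᵢ| is odd. By (7), |B′| is odd. If y ∉ A₁, then B′ is a union of components of G−S′, contrary to (F2). Hence y ∈ A₁, and C′ is the core of a certificate for (a,y).

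Symmetrically, B₁∩A₂ gives a certificate for (a,x), with core C″ say. By construction, each vertex belongs to at most as many of C′, C″ as of C₁, C₂. So the total weight of C′ and C″ is at most that of C₁ and C₂. Optimality forces C′ and C₂ to have equal weight, and therefore C′ = C₂.

But C′ contains the nonempty subset R(B₂) of B₂, whereas C₂ avoids B₂. Thus Case 2 cannot occur. ∎

### 2.3 Proof of Theorem 1

Suppose that v₁v₂…v_ℓv₁ is a cycle of critical edges with no cubic vertex. Read indices modulo ℓ. By Lemma 4, choose for each (vᵢ,vᵢ₊₁) an optimal certificate (Aᵢ,Bᵢ,Sᵢ,Oᵢ) with G[Bᵢ] connected.

Apply Lemma 5 at vᵢ to certificate i and to certificate i−1 with its sides exchanged. We obtain

$$|A_i|-|B_i|>|A_{i-1}|-|B_{i-1}|$$

for every i. This is impossible around a cycle. ∎

## 3. Proof of Theorem 2

Let G be a minimal brick with n₃ cubic vertices and h = n−n₃ other vertices. Let t be the number of edges with both ends cubic. Parts (a) and (b) are immediate if h = 0, so assume h ≥ 1.

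**(a)** By Theorem 1, the noncubic vertices induce a forest. At least 4h−2(h−1) edges therefore join them to cubic vertices. Thus 3n₃ ≥ 2h+2, that is, 5n₃ ≥ 2n+2.

**(b)** We have m ≤ (3n₃−t)+(h−1) = n+2n₃−t−1. The cubic vertices contain an independent set of size at least n₃−t. By (1), every independent set has size at most n/2−1. Hence m ≤ 2n−3+t.

**(c)** We use a standard observation. *Suppose that T is a triangle of a graph H, that three pairwise disjoint edges leave T, and that H/T is a brick up to parallel edges. Then H is a brick.*

To see this, note that H−T is 2-connected and factor-critical. Delete two vertices from H.

- If neither lies in T, connectivity and a perfect matching lift from H/T.
- If exactly one lies in T, one of the three leaving edges survives, so the graph stays connected. Match the other two vertices of T to each other and use factor-criticality.
- If both lie in T, the third vertex keeps its leaving edge. Use that edge and factor-criticality.

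For N ≥ 6, let G_N have vertices v₁,…,v_N and z₁,…,z_{N−2}, and edges

$$z_iv_i,\ z_iv_{i+1},\ z_iv_{i+2}\ \ (1\le i\le N-2),\qquad v_iv_{i+3}\ \ (1\le i\le N-3),\qquad v_1v_2,\ v_{N-1}v_N.$$

It has n = 2N−2 vertices. The cubic ones are v₁, v_N and the zᵢ, so there are N = n/2+1 of them.

Put Xᵢ = {v₁,…,vᵢ₊₁,z₁,…,zᵢ}. For 0 ≤ i ≤ N−4, the contracted vertex of G_N/Xᵢ forms a triangle with zᵢ₊₁ and vᵢ₊₂. The disjoint edges vᵢ₊₁vᵢ₊₄, zᵢ₊₁vᵢ₊₃ and vᵢ₊₂zᵢ₊₂ leave this triangle, and contracting it gives G_N/Xᵢ₊₁. The graph G_N/X_{N−3} is K₄ up to parallel edges. By the observation, G_N = G_N/X₀ is a brick.

Each edge vᵢvᵢ₊₃ is critical, because {vᵢ₊₁,vᵢ₊₂} separates its ends after the edge is deleted. Every other edge has a cubic end. Hence G_N is minimal. ∎

## 4. Removable edges

In a matching covered graph, write f ⇒ e, and say that f *implies* e, if every perfect matching containing f contains e. Call F ⊆ E *generating* if every edge is implied by a member of F.

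**Theorem 6.** *Let G be a nonbipartite matching covered graph of minimum degree at least three. If G has a generating set of size k, then k ≥ m−3n/2+3 and n ≤ 2000k.*

*Theorem 6 implies Theorem 3.* Mutual implication is an equivalence relation on E. Call an equivalence class *minimal* if no edge outside it implies an edge in it. Choosing one edge from each minimal class gives a generating set. We use three known facts.

- In a brick, every minimal class is a removable class [2, 12].
- A brick with a removable doubleton is *near-bipartite*, meaning that deleting some two edges leaves a bipartite matching covered graph [12].
- A near-bipartite brick with n ≥ 6 has at least (n−6)/2 removable edges [20].

The first fact and Theorem 6 give the bound on removable classes. If there is no removable doubleton, these classes are single edges. Otherwise the last two facts apply, and (n−6)/2 ≥ n/8 for n ≥ 8. ∎

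We now prove Theorem 6. Fix a generating set F with |F| = k. Write ∂(X) for the set of edges leaving X.

A dimension count first shows that, if k is small, G is built almost entirely from copies of K₄. A switching argument then bounds the number of these copies.

### 4.1 A face of the perfect matching polytope

By Edmonds' theorem [6], the perfect matching polytope is defined by x ≥ 0, by x(∂(v)) = 1 for all vertices v, and by x(∂(X)) ≥ 1 for all odd sets X. Call a face *full* if no coordinate vanishes identically on it. The polytope itself is full. Let Q be a minimal full face.

On each facet of Q some coordinate x_e vanishes. Hence x_f also vanishes there for some f ∈ F. Since Q is full, that facet equals {x ∈ Q : x_f = 0}. Thus Q has at most k facets, and

$$k\ge \dim Q+1. \tag{8}$$

Call an odd set X *Q-tight* if x(∂(X)) = 1 throughout Q. These equations define the affine hull of Q. We use the standard uncrossing lemma [7] (see also [18]): for a full face, the incidence vectors of the cuts of any maximal laminar family of Q-tight sets span those of all Q-tight sets.

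Take such a family. Fix a vertex r and replace every member containing r by its complement; the family remains laminar. The n cuts ∂(v) are linearly independent because G is connected and nonbipartite. So we can choose a subfamily 𝓛 whose cuts form a basis of the span, and which contains V−r and all singletons other than {r}.

Call the nonsingleton members of 𝓛 *nodes*. The *children* of a node U are its maximal proper subsets in 𝓛. Each child is a vertex or a node, and their number γ(U) is odd and at least three.

If there are τ nodes, then dim Q = m−(n−1+τ) and Σ_U(γ(U)−1) = n−2. Substituting in (8) gives

$$\xi:=\sum_{v\in V}(d(v)-3)+\sum_{U}(\gamma(U)-3)\le 2k-6. \tag{9}$$

In particular 2m−3n ≤ 2k−6, which is the first assertion of Theorem 6. For the second we may assume n > 4.

Call a perfect matching *conforming* if it has exactly one edge in ∂(X) for every X ∈ 𝓛. We will use two properties.

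- **(P1)** Every edge lies in a conforming matching.
- **(P2)** If U has three children, contracting each child and V−U gives K₄, up to parallel edges.

Property (P1) holds because Q is full. It follows that the graph in (P2) is matching covered, so its underlying simple graph is K₄ or a 4-cycle. A 4-cycle would give a linear dependence among the cuts of U and its children.

### 4.2 Most nodes are plain

A node whose children are three cubic vertices induces a triangle. Simultaneously contract all these triangles, once, to obtain G′. The new vertices are cubic, and the order n′ of G′ satisfies n ≤ 3n′. The remaining nodes inherit (P1) and (P2), and ξ is unchanged.

If an edge of F lies in a contracted triangle, replace it by the edge leaving the opposite vertex of that triangle. Let F′ be the resulting set, so |F′| ≤ k. Every perfect matching of G′ lifts to G by adding one edge in each triangle. Hence F′ is generating in G′.

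Call a node U of G′ *plain* if its children are two cubic vertices p, q and one node U⁻, and pq ∉ F′. The edge pq, which exists by (P2), is the *rung* of U.

**Lemma 7.** *At most 6k nodes of G′ are not plain.*

*Proof.* Let ξ(U) be γ(U)−3 plus the sum of d(v)−3 over the vertex children v of U. A nonplain node has one of three types:

1. ξ(U) > 0;
2. ξ(U) = 0, and U has either three vertex children, or exactly two, joined by an edge of F′;
3. U has at least two children that are nodes.

There are at most ξ ≤ 2k nodes of type 1.

For U of type 2, let Ũ be the set of vertices of G represented by the vertex children of U. These sets are pairwise disjoint. We claim that G[Ũ] contains an edge of F. This is clear if U has two vertex children.

If U has three, one of them represents a triangle w₁w₂w₃, since U was not itself contracted. Let X and Y be the other two children in G, with w₁ adjacent to X and w₂ adjacent to Y. Let e be the edge between X and Y, and choose f ∈ F with f ⇒ e.

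A conforming matching of G containing f contains e and w₁w₂. Replace these by the edges from w₁ to X and from w₂ to Y, rematching inside X and Y if they are triangles. The result is a perfect matching that avoids e, and hence avoids f. Only edges of G[Ũ] were changed, so f lies in G[Ũ].

Thus at most k nodes have type 2. In the rooted tree of nodes, every leaf has type 1 or 2, and there are fewer nodes of type 3 than leaves. ∎

From now on we work in G′.

### 4.3 Passes and strands

Write f → e if every conforming matching containing f contains e. We use the following consequence of (P1).

Let Y ⊆ X be members of 𝓛. Every perfect matching of G′/X extends to one of G′/Y. Hence an implication f ⇒ e in G′/Y persists in G′/X whenever both edges survive the contraction. An implication in any of these graphs also gives f → e. Taking Y to be a singleton covers implications in G′ itself.

Let U be plain with rung pq. By (P2), each of p and q has one *up-edge*, leaving U, and one *down-edge*, entering U⁻. A *pass* at U consists of the up-edge of one end of the rung and the down-edge of the other end. There are two passes at U. Of these five edges, a conforming matching contains either just the rung or just the two edges of one pass.

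An edge e is a *link* if:

- e is a down-edge at a plain node U and an up-edge at a plain node W ⊆ U⁻;
- e ∉ F′;
- no f ∈ F′ with both ends in U⁻−W satisfies f → e.

Such a link joins a pass at U to a *lower* pass at W. Since e ∈ ∂(U⁻)∩∂(W), a conforming matching containing e has no other edge in either cut. Therefore

$$f\in F' \text{ and } f\to e\quad\Longrightarrow\quad f\text{ has no end in }U^-\text{, or both ends in }W. \tag{10}$$

The links arrange the passes into disjoint descending sequences, called *strands*. Let σ be the number of strands.

**Lemma 8.** *σ ≤ 31k.*

*Proof.* The strands correspond to the down-edges that are not links. At most k of these edges lie in F′.

Consider any other such edge e, a down-edge at U. Let w be its end in U⁻, and let W ⊆ U⁻ be the node having w as a child. If W is not plain, charge e to the pair (W,w).

Suppose W is plain. Then some f ∈ F′ with both ends in U⁻−W satisfies f → e. Let T ⊆ U⁻ be the smallest node containing W and both ends of f. Let Y be the child of T containing W.

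Take a conforming matching M containing f. It contains e ∈ ∂(Y)∩∂(T), so f ∉ ∂(Y). By the choice of T, both ends of f lie in T−Y. In particular T is not plain, because f would be its rung.

We claim that e is the only edge of ∂(Y)∩∂(T). Otherwise take a conforming matching M′ containing another such edge. Both M and M′ match T−Y within itself. Replacing the edges of M′ inside T−Y by those of M gives a conforming matching containing f but not e, a contradiction. Charge e to (T,Y).

A nonplain node T thus receives at most one charge for each child that is a node. It also receives at most one for each edge that leaves T from a vertex child.

If γ(T) = 3, then by (P2) the total is at most 3+ξ(T). If γ(T) ≥ 5, it is at most 9+3ξ(T), and ξ(T) ≥ 2. In both cases it is at most 3+6ξ(T). By Lemma 7 and (9),

$$\sigma\le k+3\cdot6k+6\cdot2k=31k. \qquad ∎$$

### 4.4 Switching

**Lemma 9.** *There are at most 10σ plain nodes.*

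*Proof.* Consider a pass at U. Call it

- *red* if some f ∈ F′ with no end in U⁻ implies its down-edge in G′/U⁻;
- *blue* if some f ∈ F′ with both ends in U implies its up-edge in G′.

A pass may have both colours or neither.

**Colours along a strand.** Let a link e join a pass π at U to a lower pass π′ at W.

**(a)** *π is red or π′ is blue.* Choose f ∈ F′ with f ⇒ e and apply (10).

**(b)** *If f witnesses that π′ is red, then f has no end in U⁻ and witnesses that π is red.*

Indeed, in G′/W⁻ the down-edge of π′ implies its up-edge e. So f ⇒ e in that graph. The edge f has no end in W⁻ and is not the rung of W, so it does not have both ends in W. By (10), it has no end in U⁻. The implication then persists in G′/U⁻.

By (b), all passes below a nonred pass in a strand are nonred. By (a), they are all blue. Thus each strand contains at most one uncoloured pass.

**Forks.** Call a plain node W a *fork* if both of its up-edges are links. Let its rung be pq. Let its up-edges ps and qq′ be down-edges at the plain nodes U and U′, respectively. Both nodes contain W, so we may assume U ⊆ U′. Let st be the rung of U.

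We claim that U ≠ U′. Otherwise q′ = t. Choose f ∈ F′ with f ⇒ pq. A conforming matching containing f contains pq, and hence also st. Switching along the 4-cycle pqts removes pq but keeps f, because neither rung lies in F′. This is a contradiction.

So U ⊆ (U′)⁻. Call ps and its pass at W *short*, and call qq′ and its pass at W *long*. Write W↑ = U.

Let M be any conforming matching containing qq′. This is its only edge in ∂(U). Let M′ be any conforming matching containing the down-edge of t. That is its only edge in ∂(U⁻), so M′ contains neither ps nor qq′, and therefore contains pq. Define M∗M′ to consist of

- the edges of M with no end in U;
- the edges of M′ with an end in U⁻, except pq;
- the two edges ps and qq′.

This is a perfect matching of G′. It agrees with M′ on ∂(W⁻), so it induces a perfect matching of G′/W⁻.

**(c)** *The long pass at W is not red.*

Suppose f witnesses that it is red. By (b), f has no end in (U′)⁻, and hence none in U. Choose a conforming M containing f. It contains the long pass, and in particular qq′. With any M′ as above, M∗M′ contains f and ps. So it avoids the down-edge of p, a contradiction.

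**(d)** *The pass at U that does not contain ps is not blue.*

This pass consists of the up-edge of s and the down-edge of t. Suppose f witnesses that it is blue. Choose a conforming M′ containing f; it contains the whole pass. Then f has an end in U⁻, and f ≠ pq. With any M as above, M∗M′ contains f and ps. So it avoids the up-edge of s, a contradiction.

**Counting.** Call a plain node *regular* if it is a fork and both its passes are coloured. Call the other plain nodes *irregular*. An irregular node carries the top pass of a strand or an uncoloured pass. So there are at most 2σ irregular nodes.

Suppose W is a fork and U = W↑ is regular. By (d), the pass at U that avoids the short edge of W is red. By (c), it is the short pass at U. We obtain:

**(e)** *The short pass at U is red, and the short edge of W belongs to the long pass at U.*

In particular, a regular node equals W↑ for at most one fork W.

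Moreover, in this situation U↑ is irregular. Otherwise (e), applied to U and U↑, would place the short edge of U in the long pass at U↑. That pass would be red by (b), contrary to (c).

Each plain node has two down-edges. Hence at most 4σ regular nodes W have W↑ irregular. The map W ↦ W↑ sends the remaining regular nodes injectively into this set. The number of plain nodes is therefore at most 2σ+4σ+4σ = 10σ. ∎

### 4.5 Completion of the proof of Theorem 6

By Lemmas 7–9, G′ has at most 316k nodes. Using (9),

$$n'=2+\sum_U(\gamma(U)-1)\le 2+632k+\xi\le634k.$$

Thus n ≤ 3n′ ≤ 1902k. This proves Theorem 6, and with it Theorem 3. ∎

## 5. Concluding remarks

In a wheel-like brick the minimal classes are disjoint, and each contains an edge at the hub. Theorem 6 therefore gives information about all wheel-like bricks, planar or not: the hub has degree at least n/2000, and at most 3n/2−3 edges avoid it.

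The best constant in Conjecture A lies between 2/5 and 1/2. We do not know whether every minimal brick has more than n/2 cubic vertices. By (1), a positive answer would imply Lovász's conjecture, which Theorem 2(b) leaves open only when m ≤ 2n−3.
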